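\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title{Calabi-Yau metrics on toric Fano hypersurfaces\\ of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\maketitle

\begin{abstract}
We describe Ricci-flat metrics on Calabi-Yau hypersurfaces as the dimension $n$ grows, with errors that are uniform in the complex structure. On a generic hypersurface in a toric Fano manifold, in an explicit range of the degeneration parameter, the metric is given by a classical optimal transport map in all but logarithmically many directions. No stability condition on the polytope is needed. For the Fermat family we find a closed asymptotic formula in terms of the dilogarithm, valid for every smooth member.
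\end{abstract}

\section{Introduction}

Behind the metric Strominger-Yau-Zaslow (SYZ) conjecture \cite{SYZ} lies the problem of describing the Ricci-flat metrics of Yau \cite{Yau}. For hypersurfaces it takes the following form.

\begin{question}\label{mainquestion}
Let $X_t$ be anticanonical hypersurfaces in a toric Fano manifold, degenerating to the toric boundary as $t\to0$. Is the Ricci-flat metric on $X_t$ close to the restriction of a torus invariant metric coming from a real Monge-Amp\`ere equation? How small must $t$ be, and can that metric be written down?
\end{question}

The first part has been studied by letting $t\to 0$ in a fixed dimension. After the work of Gross-Wilson \cite{GW} on K3 surfaces, Li treated the Fermat family \cite{LiFermat} and reduced the general SYZ conjecture to non-archimedean geometry \cite{LiNA}. More hypersurfaces in projective space were handled by Pille-Schneider \cite{PS} and by Hultgren-Jonsson-Mazzon-McCleerey \cite{HJMM}, who introduced a transport problem between the boundaries of two polytopes. Li \cite{LiToric}, whose setting we adopt, showed that this problem yields the desired metric when no vertex of the polytope is orthogonal to a vertex of its dual. Andreasson-Hultgren \cite{AH} found the exact solvability condition, and many polytopes which violate it. The metric SYZ conjecture has since been proved for all polarized maximal degenerations by Li \cite{Li26} and Blum-Liu \cite{BL}. These theorems do not say how small $t$ must be, and they characterize the limit by an equation rather than a formula.

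Away from the limit, formulas have come from computation. Mirjani\'c-Mishra \cite{MM} use the symmetries of the ambient space as an ansatz on Fermat hypersurfaces, and Lee-Lukas \cite{LL} fit analytic expressions to numerical metrics on a family of quintics. A computer-assisted error bound is known on the Fermat quartic \cite{DGLPQ}.

Here we take $1/n$ as the small parameter, where $n=\dim X_t$. This lets us answer all three parts of Question \ref{mainquestion}, in the following integral sense. Let $\omega$ be a Ricci-flat K\"ahler form on $X$, with normalized volume measure $\mu$. If $\varpi\geq0$ is a $(1,1)$-form defined almost everywhere, with eigenvalues $\lambda_1,\ldots,\lambda_n$ relative to $\omega$, put
\begin{equation}\label{discrepancy}
\D(\omega,\varpi)=\int_X\sum_{j=1}^n\chi(\lambda_j)\,d\mu,\qquad \chi(\lambda)=\min\{1,(\lambda-1)^2\}.
\end{equation}
The trivial bound is $\D\leq n$. For $0<\epsilon\le1$, the average number of eigenvalues outside $[1-\epsilon,1+\epsilon]$ is at most $\D/\epsilon^2$. So $\D=o(n)$ says that the two metrics agree asymptotically in almost all directions, at almost all points.

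Write $m=n+1$ and $N=n+2$, with $n\geq2$. Let $\Delta\subset\R^m$ be a reflexive Delzant polytope, and $X_\Delta\supset\T=(\C^*)^m$ its toric Fano manifold. Let $L$ be an ample line bundle on $X_\Delta$, with moment polytope $Q$. We measure the shape of $(\Delta,Q)$ by
\[
\kappa=R\gamma,\qquad R=\min\{r: Q-Q\subset r\Delta\},\qquad \gamma=\frac{(-K_{X_\Delta}\cdot L^n)}{(L^{n+1})}.
\]
For example, if $L=-K_{X_\Delta}$ and $\Delta$ has its barycentre at the origin, then $-\Delta\subset m\Delta$, so $\kappa\leq n+2$. The hypersurface $X_t\subset X_\Delta$ is the closure of
\begin{equation}\label{hypersurface}
\{1+tF=0\}\subset\T,\qquad F=\sum_{v\in\Delta\cap\Z^m}\sigma_v\xi_vz^v .
\end{equation}
To make `generic' quantitative, we let the $\xi_v$ be independent standard complex Gaussians. The weights $\sigma_v\geq0$ are arbitrary, subject to $\sum\sigma_v^2=1$ and to $\sigma_v>0$ at the vertices. By Bertini's theorem $X_t$ is almost surely smooth, and we let $\omega_t$ be its Ricci-flat metric in $c_1(L)$. Set
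\[
s=-\log|t|^2,\qquad A=\max_{v\text{ vertex}}\log\sigma_v^{-2}.
\]

The model metric is defined from the convex body
\[
B=\{x\in\R^m: |t|^2\textstyle\sum_v\sigma_v^2e^{\langle v,x\rangle}\leq1\}
\]
and its gauge function $\|\cdot\|_B$. Let $u$ be the convex solution of
\begin{equation}\label{Brenier}
\det D^2u=\text{const}\cdot e^{-m\|x\|_B},\qquad \nabla u(\R^m)=\text{Int}(Q).
\end{equation}
This problem is always solvable. With $\Log z=(\log|z_i|^2)_i$ and $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, put
\begin{equation}\label{model}
\bar u(x)=m\int_{1-1/m}^1\lambda^{-1}u(\lambda x)\,d\lambda,\qquad \varpi_t=dd^c(\bar u\circ\Log).
\end{equation}
The form $\varpi_t$ is torus invariant, and does not depend on the $\xi_v$.

\begin{thm}\label{toricthm}
There is an absolute constant $C$ with the following property. For all data as above and every $t\neq 0$ with $s\geq\max(2m,A)$, with probability at least $1-1/m$,
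\[
\D(\omega_t,\varpi_t|_{X_t})\leq C\log(n+\kappa).
\]
\end{thm}

The bound does not deteriorate as $t\to0$, and it holds whether or not the boundary problem of \cite{HJMM,LiToric,AH} is solvable. For $\CP^m$ with equal weights on all monomials, the range is $|t|\leq e^{-m}$.

In projective space the model can be replaced by a formula. At a point $[z_1:\ldots:z_N]$ let $z_q$ be the coordinate of largest modulus, which is unique almost everywhere on our hypersurfaces. For $0<k\leq1$ define
\begin{equation}\label{dilogform}
\varpi^{(k)}=dd^c\,\frac1k\sum_{i\neq q}\Li_2\big(|z_i/z_q|^{2k}\big),\qquad \Li_2(w)=\sum_{l\geq1}\frac{w^l}{l^2}.
\end{equation}

\begin{thm}\label{dilogthm}
Let $\omega_t$ be the Ricci-flat metric in $c_1(\mathcal O(N))$ on $X_t\subset\CP^{n+1}$, and put $k=N/\max(N,s)$. For an absolute constant $C$, the estimate
\[
\D(\omega_t,\varpi^{(k)}|_{X_t})\leq C\sqrt{n\log n}
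\]
holds in both of the following cases.
\begin{enumerate}
\item For \emph{every} smooth member of the Fermat family
\[
X_t=\{z_1\cdots z_N+t(z_1^N+\ldots+z_N^N)=0\},\qquad t\in\C^*\cup\{\infty\}.
\]
\item With probability at least $1-1/m$ for the hypersurface (\ref{hypersurface}), whenever $s\geq m\max(2,A)$.
\end{enumerate}
\end{thm}

Thus one formula covers the whole Fermat family, from the Fermat hypersurface $t=\infty$, past the conifold points, to the large complex structure limit. For $|t|\geq e^{-N/2}$ we have $k=1$, and to leading order the metric is
\[
\frac{\sqrt{-1}}{2\pi}\sum_{i\neq q}\frac{dz_i\wedge d\bar z_i}{1-|z_i|^2}\qquad (z_q=1),
\]
independently of $t$. Below this threshold $k$ decreases to zero, and the formula becomes semi-flat on ever longer cylinders. Corollary \ref{coefficient} gives the asymptotics of individual metric coefficients, and Corollary \ref{isotropic} shows that the fibres of $\Log$ are asymptotically isotropic.

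Section \ref{transport} contains the convex analysis, and can be read without K\"ahler geometry. In section \ref{application} we estimate the Calabi-Yau measure and prove both theorems. From now on $C$ and the constants in $O(\cdot)$ are absolute. Since $\D\leq n$, we may and do assume that $n$ exceeds a large absolute constant.

\begin{rmk}
Our estimates are integral estimates and leave some directions uncontrolled. They give no curvature bounds, and do not produce exactly special Lagrangian tori. The constants are far too large to say anything about the quintic.
\end{rmk}

\section{The transport problem}\label{transport}

\subsection{Motivation: boundaries versus interiors}

As $t\to0$ the Calabi-Yau measure concentrates on the boundary of the dual polytope $\Delta^\vee$. This is why \cite{HJMM,LiToric} transport $\partial\Delta^\vee$ to $\partial Q$. But in large dimension, most of the volume of a convex body lies within relative distance $O(1/m)$ of its boundary. This suggests using transport between the interiors, where there is no obstruction.

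On restricting to the hypersurface, the determinant gets divided by a second derivative in a transverse direction. Only the logarithm of the determinant will matter, so a bound on that derivative by a power of $m$ is enough. The average in (\ref{model}) supplies one.

\subsection{Polar coordinates}

Assume $s\geq\max(2m,A)$. Let $h(x)=\max_{v\in\Delta}\langle v,x\rangle$, so that $\Delta^\vee=\{h\leq1\}$, and let
\[
\psi(x)=-s+\log\sum_v\sigma_v^2e^{\langle v,x\rangle}.
\]
This is a convex function with $\psi(0)=-s$, $\nabla\psi\in\Delta$ and $h-s-A\leq\psi\leq h-s$. Since $B=\{\psi\leq0\}$,
\begin{equation}\label{sandwich}
s\Delta^\vee\subset B\subset(s+A)\Delta^\vee\subset2s\Delta^\vee .
\end{equation}
Write $x=(1+\tau/s)\hat x$, with $\hat x\in\partial B$ and $\tau>-s$. If $\beta$ is the cone probability measure on $\partial B$, then
\begin{equation}\label{polar}
dx=Z_0\,(1+\tau/s)^{m-1}d\tau\,d\beta(\hat x),\qquad Z_0=m|B|/s.
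\end{equation}

\begin{lem}\label{polarlem}
The value $\psi(x)$ lies between $\tau$ and $2\tau$, and $\langle\nabla\psi(x),x\rangle\geq s+\psi(x)$. The factor $(1+\tau/s)^{m-1}$ is at most $e^{\tau_+/2}$, and is at least $e^{-|\tau|}$ when $|\tau|\leq s/2$.
\end{lem}

\begin{proof}
Along a ray, $\psi$ is a convex function of $\tau$. It equals $-s$ at $\tau=-s$ and $0$ at $\tau=0$, and its derivative is at most $h(\hat x)/s\leq2$. This gives the first claim. The second is the inequality $\psi(0)\geq\psi(x)-\langle\nabla\psi(x),x\rangle$. The last two follow from $m/s\leq1/2$.
\end{proof}

\subsection{Radial averaging}

The function
\[
\rho(x)=\frac{m^m}{m!\,|B|}e^{-m\|x\|_B}
\]
is a positive, locally Lipschitz probability density. As $\|x\|_B=1+\tau/s$, Stirling's formula gives
\begin{equation}\label{rholower}
\rho(x)\geq\frac{e^{-|\tau|/2}}{3\sqrt m\,|B|}.
\end{equation}
By the Brenier-McCann theorem \cite{Brenier,McCann} there is a convex function $u$ whose gradient pushes $\rho\,dx$ to the uniform measure on $Q$. By Caffarelli's regularity theory \cite{Caffarelli}, in the form of \cite[Theorem 1]{CF}, $u$ is $C^2$, its gradient is a diffeomorphism onto $\text{Int}(Q)$, and $\det D^2u=|Q|\rho$. This is the solution of (\ref{Brenier}).

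\begin{lem}\label{averaging}
The function $\bar u$ has gradient in $Q$, and its Hessian $H=D^2\bar u>0$ satisfies
\[
\det H\geq\tfrac14|Q|\rho(x),\qquad \langle Hx,x\rangle\leq mR\,h(x).
\]
\end{lem}

\begin{proof}
The gradient of $\bar u$ is an average of points of $Q$, and
\[
H=m\int_{1-1/m}^1\lambda D^2u(\lambda x)\,d\lambda .
\]
The first inequality follows from the concavity of $\det^{1/m}$, together with $\rho(\lambda x)\geq\rho(x)$ and $(1-1/m)^m\geq1/4$. For the second,
\[
\langle Hx,x\rangle\leq m\int_{1-1/m}^1\frac{d}{d\lambda}\langle\nabla u(\lambda x),x\rangle\,d\lambda\leq m\max_{p\in Q-Q}\langle p,x\rangle\leq mR\,h(x).\qedhere
\]
\end{proof}

\subsection{The example of the simplex}\label{simplex}

The coordinates of a uniform point in a large simplex behave like independent exponential variables. So for the simplex we expect the transport to split into one dimensional problems. For $x\le0$ let $U(x)=k^{-1}\Li_2(e^{kx})$, and for $x<0$ put $y=-kx$ and $p=p(y)=U'(x)$. Then
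\begin{equation}\label{onedim}
e^{-y}+e^{-p}=1,\qquad U''=ke^{p-y}=\frac{k}{e^y-1}.
\end{equation}
In particular, if $y$ is a standard exponential variable then so is $p$. By Bernstein's inequality we can fix an absolute constant $C_0$ such that, with
\[
T=C_0\sqrt{N\log N},\qquad b=C_0\log N,
\]
any $l\leq N$ independent standard exponentials $Y_i$ satisfy
\begin{equation}\label{concentration}
\Big|\sum Y_i-l\Big|<T,\qquad \Big|\sum p(Y_i)-l\Big|<T,\qquad \max p(Y_i)<b/2,
\end{equation}
except with probability at most $N^{-131}$.

The sum of the one dimensional potentials has to be extended to a global convex function. Let $U_b$ be the convex function on $(-\infty,0]$ with $U_b(-\infty)=0$ and $U_b'=\min(U',b)$. Given $N'>0$, define
\[
\Phi(x)=\min_{c\geq\max_ix_i}\Big\{N'c+\sum_{i=1}^NU_b(x_i-c)\Big\},\qquad x\in\R^N.
\]

\begin{lem}\label{extension}
The function $\Phi$ is convex, $\Phi(x+c\mathbf 1)=\Phi(x)+N'c$ for all $c\in\R$, and $\Phi-N'\max x_i$ is bounded. If $x_q=\max x_i$ and $\sum_iU_b'(x_i-x_q)\leq N'$, then
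\[
\Phi(x)=N'x_q+\sum_iU_b(x_i-x_q).
\]
\end{lem}

\begin{proof}
The expression in braces is jointly convex in $(x,c)$, on a convex domain. Its minimum over $c$ is therefore convex in $x$. The translation rule is clear, and boundedness follows from $0\leq U_b\leq\pi^2/6k$. The derivative in $c$ is $N'-\sum U_b'(x_i-c)$. If this is nonnegative at $c=x_q$, then the minimum is attained there.
\end{proof}

\section{Application to Calabi-Yau metrics}\label{application}

\subsection{Complex geometry setup}

Let $(X,\omega)$ be a compact Ricci-flat K\"ahler manifold of dimension $n$, and write $\omega^n=V\mu$. Put $\varphi(\lambda)=\lambda-1-\log\lambda$. This is a convex function, and $\chi\leq4\varphi$.

\begin{lem}\label{comparison}
Let $\varpi\geq0$ be a Borel $(1,1)$-form and $E\subset X$ a Borel set. Suppose that for some $\delta,\eta,\Lambda\geq0$,
\[
\mu(E)\geq1-\eta,\qquad \int_E\varpi\wedge\omega^{n-1}\leq(1+\delta)V,\qquad \varpi^n\geq e^{-\Lambda}\omega^n\ \text{ on }E.
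\]
Then $\int_E\sum_j\varphi(\lambda_j)\,d\mu\leq n(\delta+\eta)+\Lambda$, and $\D(\omega,\varpi)\leq4n\delta+5n\eta+4\Lambda$.
\end{lem}

\begin{proof}
We have $\sum\varphi(\lambda_j)=\tr_\omega\varpi-n-\log(\varpi^n/\omega^n)$. Over $E$, the three terms have integrals at most $n(1+\delta)$, $-n(1-\eta)$ and $\Lambda$. For the second claim use $\chi\leq4\varphi$ on $E$, and $\chi\leq1$ elsewhere.
\end{proof}

\begin{rmk}
Playing a trace against a determinant in this way is familiar from the quantitative isoperimetric inequality \cite{FMP}. It is used for K\"ahler metrics, with constants depending on $n$, in \cite[Lemma 4.1]{GSS}. What matters here is that $\Lambda$ enters with an absolute constant. We can afford to miss the Monge-Amp\`ere equation by any factor $e^{o(n)}$.
\end{rmk}

Now let $X\subset X_\Delta$ be a smooth anticanonical hypersurface, defined on $\T$ by a Laurent polynomial $f$. We use the coordinates $x=\Log z$ and the angles $\theta_i$, with each $d\theta_i$ normalized to have total mass one. Put $\zeta_i=z_i\partial f/\partial z_i$. On $X\cap\T$ there is a measure
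\begin{equation}\label{nu}
\nu=\lim_{\epsilon\to0}\epsilon^{-2}1_{\{|f|<\epsilon\}}\,dx\,d\theta=|\zeta_j|^{-2}\prod_{i\neq j}dx_i\,d\theta_i ,
\end{equation}
where the second expression is valid wherever $\zeta_j\neq0$. It is a constant multiple of $\Omega\wedge\overline\Omega$, for the holomorphic volume form $\Omega=\text{Res}(f^{-1}\bigwedge d\log z_i)$. Hence
\[
\mu=\nu/Z,\qquad Z=\nu(X\cap\T).
\]

Suppose $\varpi=dd^c(w\circ\Log)$, where $H=D^2w>0$. Restrict $H$ to the complex hyperplane annihilated by $\zeta$. In the coordinates $i\neq j$, the restriction has determinant $|\zeta_j|^{-2}\det H\,\langle H^{-1}\zeta,\bar\zeta\rangle$. So on $X$ we have $\varpi^n=n!\det H\,\langle H^{-1}\zeta,\bar\zeta\rangle\,\nu$. By Cauchy-Schwarz,
\begin{equation}\label{ratio}
\frac{\varpi^n}{\omega^n}\geq\frac{n!\,Z}{V}\,\det H\,\frac{|\langle\zeta,x\rangle|^2}{\langle Hx,x\rangle}.
\end{equation}

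\subsection{The Calabi-Yau measure of a generic hypersurface}

Let $f=1+tF$ as in (\ref{hypersurface}), with $s\geq\max(2m,A)$. At a given point $z\in\T$, the value $f(z)$ is a complex Gaussian with mean $1$ and variance $e^{\psi(x)}$. We first bound the total mass $Z$ from below. The argument uses a hole probability estimate of Offord type, as in \cite{Sodin}.

\begin{lem}\label{masslower}
With probability at least $1-1/2m$, we have $Z\geq m^{-126}Z_0$.
\end{lem}

\begin{proof}
Put $r=8\pi\log m$, so that $r+1\leq s/2$. For $\hat x\in\partial B$ and angles $\theta$, consider the entire function
\[
g(w)=f(z(w)),\qquad z(w)_i=\exp\big(\tfrac12(1+w/s)\hat x_i+\sqrt{-1}\theta_i\big).
\]
The point $z(w)$ has $\tau=\text{Re}\,w$. Call $(\hat x,\theta)$ \emph{good} if $g$ has a zero in $\{|w|<r\}$, and $|g'|^2\leq e^{3r}$ on this disc. We claim that a given pair is good with probability at least $1-7m^{-2}$.

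Let $\xi$ be a standard complex Gaussian and $a>0$. Then $\E|1+a\xi|^{-1}\leq\sqrt\pi/a$, since the expectation only increases if we remove the shift. Also $\E|1+a\xi|^{-1}\leq4$, since the density of $1+a\xi$ is at most $4/\pi e$ on the disc of radius $1/2$ about $0$. By Lemma \ref{polarlem}, for $|w|\leq r$,
\[
\E\exp\big(\tfrac12(\text{Re}\,w)_+-\log|g(w)|\big)\leq4 .
\]
Let $\ell$ be the mean of $\log|g|$ over the circle $|w|=r$. Convexity of the exponential gives $\E e^{r/2\pi-\ell}\leq4$. So $\ell\leq r/4\pi$ has probability at most $4m^{-2}$. Since $\E|g(0)|^2=2$, the event $\log|g(0)|\geq r/4\pi$ has probability at most $2m^{-2}$. Outside these two events $\ell>\log|g(0)|$, and Jensen's formula gives a zero in the disc. Next, the Cauchy estimates and Lemma \ref{polarlem} give
\[
\E\sup_{|w|\leq r}|g'|^2\leq C\int_{|w|\leq r+1}\E|g|^2\leq Cr^2e^{2r}.
\]
So the derivative bound fails with probability at most $Cr^2e^{-r}\leq m^{-2}$. This proves the claim. By Markov's inequality, with probability at least $1-14m^{-2}\geq1-1/2m$, the good pairs have measure at least $1/2$ for $d\beta\,d\theta$.

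Assume this holds. For fixed $\hat x$, changing $\text{Im}\,w$ translates the angles, which preserves $d\theta$. Averaging over $|\text{Im}\,w|\leq r$, and using (\ref{polar}) and Lemma \ref{polarlem}, we get
\[
\int_{|\tau|\leq r}1_{\{|f|<\epsilon\}}\,dx\,d\theta\geq\frac{Z_0e^{-r}}{2r}\int\text{Area}\{|w|<r:|g(w)|<\epsilon\}\,d\beta\,d\theta .
\]
For a good pair, the area is at least $\pi\epsilon^2e^{-3r}$ once $\epsilon$ is small. The set $\{|\tau|\leq r\}\subset\T$ is compact, so (\ref{nu}) and Fatou's lemma give
\[
Z\geq\frac{\pi Z_0e^{-4r}}{4r}\geq Z_0e^{-5r}\geq m^{-126}Z_0.\qedhere
\]
\end{proof}

\begin{prop}\label{goodset}
Fix a Borel set $\mathcal N\subset\partial B$ with $\beta(\mathcal N)\leq m^{-130}$. With probability at least $1-1/m$, we have $Z\geq m^{-126}Z_0$, and there is a Borel set $E\subset X_t\cap\T$ with $\mu(E)\geq1-1/m$ on which
\[
|\tau|\leq260\log m,\qquad \hat x\notin\mathcal N,\qquad |\langle\zeta,x\rangle|\geq m^{-65}s/2 .
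\]
\end{prop}

\begin{proof}
For a nonnegative function $G$, the Kac-Rice formula \cite[Chapter 6]{AW} reads
\[
\E\int G(z,\zeta)\,d\nu=\int\E\big[G(z,\zeta)\mid f(z)=0\big]\exp(-\psi-e^{-\psi})\,dx\,d\theta .
\]
Here $\exp(-\psi-e^{-\psi})$ is $\pi$ times the density of $f(z)$ at $0$. It is at most $e^{-|\psi|}\leq e^{-|\tau|}$. By (\ref{polar}) and Lemma \ref{polarlem}, for all $r\geq0$,
\[
\E\,\nu(|\tau|>r)\leq3Z_0e^{-r/2},\qquad \E\,\nu(\hat x\in\mathcal N)\leq3Z_0\beta(\mathcal N),\qquad \E Z\leq3Z_0.
\]

Fix $z$, and put $a_v=t\sigma_vz^v$. Then $\psi'=\langle\nabla\psi(x),x\rangle$ is the mean of $\langle v,x\rangle$ for the weights $|a_v|^2$. In the decomposition
\[
\langle\zeta,x\rangle=\psi'\,(f-1)+\sum_v(\langle v,x\rangle-\psi')a_v\xi_v ,
\]
the last sum is therefore independent of $f(z)$. Conditionally on $f(z)=0$, the variable $\langle\zeta,x\rangle$ is a complex Gaussian with mean $-\psi'$ and some variance $a\ge0$. For $0<\epsilon\leq1/2$, the event $|\langle\zeta,x\rangle|<\epsilon\psi'$ has conditional probability zero if $a=0$, and otherwise at most
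\[
\epsilon^2\,\frac{\psi'^2}{a}\,e^{-\psi'^2/4a}\leq2\epsilon^2 .
\]

Take $r=260\log m$ and $\epsilon=m^{-65}$. Let $E$ be the set where $|\tau|\leq r$, $\hat x\notin\mathcal N$ and $|\langle\zeta,x\rangle|\geq\epsilon\psi'$. On $E$ we have $\psi'\geq s-2r\geq s/2$, by Lemma \ref{polarlem}. The bounds above give $\E\,\nu(E^c)\leq12Z_0m^{-130}$. So with probability at least $1-1/2m$, we have $\nu(E^c)\leq24Z_0m^{-129}$. Together with Lemma \ref{masslower}, this gives $\mu(E^c)\leq24m^{-3}\leq1/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{toricthm}]
Since $\nabla\bar u\in Q$, the function $\bar u$ is bounded above by the support function of $Q$ plus a constant. So $\varpi_t$ extends to a closed positive current on $X_\Delta$ in the class $c_1(L)$. Its potentials are finite on $\T$, so it restricts to a closed positive current on $X_t$. Hence
\[
\int_{X_t\cap\T}\varpi_t\wedge\omega_t^{n-1}\leq V,\qquad V=\gamma\,m!\,|Q| .
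\]

Apply Proposition \ref{goodset} with $\mathcal N=\emptyset$. On $E$ we have $h(x)\leq4s$ by (\ref{sandwich}). Lemma \ref{averaging} and (\ref{rholower}) then give
\[
\det H\geq\frac{m^{-130}|Q|}{12\sqrt m\,|B|},\qquad \frac{|\langle\zeta,x\rangle|^2}{\langle Hx,x\rangle}\geq\frac{m^{-131}s}{16R}.
\]
Insert these and $Z\geq m^{-125}|B|/s$ into (\ref{ratio}). The quantities $s$, $|B|$ and $|Q|$ all cancel, leaving
\[
\varpi_t^n\geq m^{-388}\kappa^{-1}\,\omega_t^n\quad\text{on }E.
\]
Now apply Lemma \ref{comparison} with $\delta=0$, $\eta=1/m$ and $\Lambda=389\log(m+\kappa)$.
\end{proof}

\subsection{The dilogarithm metric}

From now on $X\subset\CP^{N-1}$ and $V=N^{n+1}$. We normalize the largest coordinate to $z_q=1$. For $i\neq q$ write $x_i=\log|z_i|^2$, $y_i=-kx_i$ and $p_i=p(y_i)$. For a set $I$ of indices not containing $q$, put
\[
\varpi_I=\sum_{i\in I}dd^cU(x_i).
\]
So $\varpi^{(k)}=\varpi_I$ when $I$ consists of all $i\neq q$.

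\begin{lem}\label{tracebound}
Suppose $E\subset X\cap\T$ is partitioned into Borel pieces, each labelled by a pair $(q,I)$ with $|I|\geq n$. Suppose that on each piece $z_q$ is the unique largest coordinate, and
\[
\max_{i\in I}p_i<b,\qquad \sum_{i\in I}p_i<N'-2b .
\]
Let $\varpi$ equal $\varpi_I$ on the piece labelled $(q,I)$. Then $\int_E\varpi\wedge\omega^{n-1}\leq VN'/N$.
\end{lem}

\begin{proof}
By Lemma \ref{extension}, the function $\Phi(\log|z_1|^2,\ldots,\log|z_N|^2)$ defines a closed positive current $\Theta$ with bounded potentials in the class $N'c_1(\mathcal O(1))$. The conditions on a piece are open conditions. At most two indices lie outside $I$, and $U_b'\leq b$. So the last formula of Lemma \ref{extension} holds in a neighbourhood of the piece. There $\Theta-\varpi_I$ has a continuous plurisubharmonic potential, so $\Theta|_X\geq\varpi_I|_X$. Summing over the pieces,
\[
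\int_E\varpi\wedge\omega^{n-1}\leq\int_X\Theta\wedge\omega^{n-1}=VN'/N.\qedhere
\]
\end{proof}

We now turn to the Fermat family, written as
\[
P=\sum z_i^N+t^{-1}\prod z_i=0 .
\]
We apply (\ref{nu}) to the Laurent polynomial $f=P/\prod z_i$. Put
\[
D_i=z_i\frac{\partial P}{\partial z_i}=Nz_i^N+t^{-1}\prod z_l .
\]
Up to a null set, $X_t$ is partitioned into pieces $X_{qj}$, on which $z_q=1$ is the largest coordinate, and $j$ is the first index maximizing $|D_j|$ among $j\neq q$. On $X_{qj}$ let $I$ consist of the $n$ indices other than $q$ and $j$. The projection $\pr$ from $X_{qj}$ to the coordinates $(z_i)_{i\in I}$ is a local biholomorphism, and is at most $N$ to one. Let $\mathsf P$ be the probability measure $\prod_{i\in I}e^{-y_i}dy_i\,d\theta_i$ on the unit polydisc.

\begin{prop}\label{Fermatmeasure}
For every smooth member of the Fermat family, on $X_{qj}$ we have
\[
\mu\leq N^7d^{-2}\,\pr^*\mathsf P,\qquad d=\max_{i\in I}|z_i^N-1| .
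\]
\end{prop}

\begin{proof}
Put $S=\max(N,s)$, so that $k=N/S$, and put $M=k^{-n}e^{N-S}$. By (\ref{nu}),
\begin{equation}\label{Fermatnu}
\nu=\frac{|\prod z_i|^2}{|D_j|^2}\prod_{i\in I}dx_i\,d\theta_i .
\end{equation}
Euler's identity gives $\sum D_i=0$ on $X_t$, so $|D_q|\leq(N-1)|D_j|$. As $D_i-D_q=N(z_i^N-1)$, it follows that $|D_j|\geq d$. The equation $P=0$ gives $|\prod z_i|^2\leq N^2e^{-s}$. Therefore
\[
\Big|\prod z_i\Big|^2=\Big|\prod z_i\Big|^{2(1-k)}\Big|\prod z_i\Big|^{2k}\leq N^2e^{N-S}\prod_{i\in I}e^{-y_i};
\]
when $k=1$ this is immediate, since then $S=N$. We conclude that
\[
\nu\leq N^2Md^{-2}\,\pr^*\mathsf P .
\]

It remains to show that $Z\geq N^{-5}M$. Formula (\ref{Fermatnu}) is valid in any affine chart. Take the chart $z_N=1$, and fix $z_2,\ldots,z_{N-1}$ in the unit disc, with
\[
w:=-\sum_{i=2}^{N-1}\log|z_i|^2\leq S .
\]
The equation for $z_1$ has the form $z_1^N+c_1z_1+c_0=0$, where $|c_0|\leq N$ and $|c_1|\leq e^{(S-w)/2}$. It has a root with $|z_1|^N\leq N$. At this root,
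\[
|\partial P/\partial z_1|\leq N^2+|c_1|\leq2N^2e^{(S-w)/2}.
\]
So the density in (\ref{Fermatnu}), with $j=1$, is $e^{-w}|\partial P/\partial z_1|^{-2}\geq e^{-S}/4N^4$. The simplex $\{w\leq S\}$ has volume $S^n/n!$. By Stirling's formula,
\[
Z\geq\frac{e^{-S}S^n}{4N^4\,n!}=\frac{M}{4N^4}\cdot\frac{N^ne^{-N}}{n!}\geq N^{-5}M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{dilogthm}(1)]
Let $E$ be the union of the subsets of the pieces $X_{qj}$ on which
\[
d>1/2,\qquad \Big|\sum_{i\in I}p_i-n\Big|<T,\qquad \max_{i\in I}p_i<b .
\]
For $r\leq1/2$, the inequality $d\leq r$ forces $y_i\leq4r/N$ for all $i\in I$. So $\mathsf P(d\leq r)\leq(4r/N)^n$. Summing over dyadic values of $r$ gives
\[
\int_{d\leq1/2}d^{-2}\,d\mathsf P\leq4(4/N)^n .
\]
There are fewer than $N^2$ pieces, and $\pr$ is at most $N$ to one. So Proposition \ref{Fermatmeasure} and (\ref{concentration}) give
\[
\mu(E^c)\leq4N^{10}\big((4/N)^n+N^{-131}\big)\leq1/N .
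\]

Let $\varpi$ equal $\varpi_I$ on $X_{qj}$. By (\ref{onedim}), we have $\varpi^n=n!\,e^{\sum_Ip_i}\pr^*\mathsf P$. On $E$ we also have $\omega_t^n\leq4N^{n+8}\pr^*\mathsf P$. Hence on $E$,
\[
\frac{\varpi^n}{\omega_t^n}\geq\frac{n!\,e^{n-T}}{4N^{n+8}}\geq\frac{(n/N)^ne^{-T}}{4N^8}\geq e^{-2T}.
\]
Lemma \ref{tracebound} applies with $N'=N+T+2b$. So Lemma \ref{comparison} gives
\begin{equation}\label{Fermatentropy}
\int_E\sum_j\varphi(\lambda_j)\,d\mu\leq CT,\qquad \D(\omega_t,\varpi)\leq CT .
\end{equation}
Finally $\varpi^{(k)}-\varpi$ is semipositive of rank at most one, so the eigenvalues of the two forms interlace. As $\chi$ has total variation $2$, their values of $\D$ differ by at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dilogthm}(2)]
Now $k=N/s$. In the cone where $z_q$ is largest we have $h(x)=\sum_{i\neq q}y_i/k$. Thus $\Delta^\vee$ is a union of $N$ unimodular simplices, and $|\Delta^\vee|=N/m!$. Its cone measure is the law of the ray through $(Y_i)_{i\neq q}$, where $q$ is uniform and the $Y_i$ are independent standard exponentials.

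By (\ref{sandwich}), we have $s\Delta^\vee\subset B\subset(1+1/m)s\Delta^\vee$. So as a measure on rays, $\beta$ is at most $e$ times the cone measure of $\Delta^\vee$. Let $\mathcal N$ be the set of rays which contain no point $Y$ satisfying (\ref{concentration}) with $l=m$. Then $\beta(\mathcal N)\leq m^{-130}$. Take $E$ from Proposition \ref{goodset}.

On $E$ we have $\sum y_i=kh(x)=N+O(\log N)$. So $y=e^aY$, where $Y$ satisfies (\ref{concentration}) and $a=O(T/N)$. Since $|dp/d\log y|=y/(e^y-1)\leq1$, it follows that
\[
\sum_{i\neq q}p_i=N+O(T),\qquad \max_{i\neq q} p_i<b .
\]
Thus Lemma \ref{tracebound} applies to $\varpi^{(k)}$, with $N'=N+O(T)$. By (\ref{onedim}), the Hessian $H$ of $\sum_{i\ne q}U(x_i)$ satisfies
\[
\det H=k^me^{O(T)},\qquad \langle Hx,x\rangle=\frac1k\sum_{i\neq q}\frac{y_i^2}{e^{y_i}-1}\leq s .
\]
Also $Z\geq m^{-126}Z_0\geq m^{-126}Ns^{m-1}/n!$. So (\ref{ratio}) gives
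\[
\frac{(\varpi^{(k)})^n}{\omega_t^n}\geq\frac{m^{-256}N}{4}\Big(\frac{sk}{N}\Big)^me^{-CT}\quad\text{on }E.
\]
Since $sk=N$, Lemma \ref{comparison} applies with $\Lambda=O(T)$, $\delta=O(T/N)$ and $\eta=1/m$.
\end{proof}

\subsection{Two consequences}

In the Fermat family, the permutation symmetry turns an average over directions into a statement about each coordinate. For a $(1,0)$-form $\alpha$, write $|\alpha|^2=\tr_{\omega_t}\frac{\sqrt{-1}}{2\pi}\alpha\wedge\bar\alpha$.

\begin{cor}\label{coefficient}
Fix an index $i$, and on a smooth member of the Fermat family put
\[
g_i=\frac{k\,|z_i/z_q|^{2k}}{1-|z_i/z_q|^{2k}}\;\big|d\log(z_i/z_q)\big|^2 ,
\]
with $g_i=0$ where $q=i$. Then $\int\chi(g_i)\,d\mu\leq C\sqrt{(\log n)/n}$. In particular $g_i\to1$ in measure as $n\to\infty$, uniformly in $t$.
\end{cor}

\begin{proof}
On $X_{qj}$ write $\varpi_I=\frac{\sqrt{-1}}{2\pi}\sum_{i\in I}\alpha_i\wedge\bar\alpha_i$, where $\alpha_i=U''(x_i)^{1/2}\,d\log z_i$. The Gram matrix of the $\alpha_i$ has diagonal entries $g_i$, and eigenvalues $\lambda_1,\ldots,\lambda_n$. Since $\varphi$ is convex, $\sum_I\varphi(g_i)\leq\sum\varphi(\lambda_l)$. So (\ref{Fermatentropy}) gives
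\[
\sum_{i=1}^N\int\chi(g_i)\,d\mu\leq CT+2+N\mu(E^c).
\]
Permutations of the coordinates preserve $\omega_t$, by uniqueness of the Ricci-flat metric. Hence the $N$ integrals are equal.
\end{proof}

The second consequence is a version of the SYZ picture at finite $t$. At a point of $X_t\cap\T$, let $W$ be the kernel of the differential of $\Log:X_t\cap\T\to\R^{n+1}$. It has real dimension at least $n-1$. Let $c_1,c_2,\ldots\in[0,1]$ be the singular values of the skew form $\omega_t|_W$, with respect to the Ricci-flat metric. They all vanish exactly when $W$ is isotropic.

\begin{cor}\label{isotropic}
The integral $\int\sum c_l^2\,d\mu$ is at most $C\log(n+\kappa)$ in the situation of Theorem \ref{toricthm}, and at most $C\sqrt{n\log n}$ in the situation of Theorem \ref{dilogthm}.
\end{cor}

\begin{proof}
The model form $\varpi$ vanishes on the orbits of the compact torus, so $\omega_t|_W=(\omega_t-\varpi)|_W$. The singular values of $\omega_t-\varpi$ are the numbers $|\lambda_j-1|$, each counted twice. Restriction to a subspace does not increase singular values, and $c_l\leq1$. Hence $\sum c_l^2\leq2\sum\chi(\lambda_j)$.
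\end{proof}

\subsection{Open questions}

\begin{enumerate}
\item Can the right hand side in Theorem \ref{toricthm} be replaced by a function of $\kappa$ alone, or can $\kappa$ be removed by choosing a better model?

\item The error $\sqrt{n\log n}$ in Theorem \ref{dilogthm} comes from the fluctuations of $\sum p_i$. Is there an explicit correction to (\ref{dilogform}) with logarithmic error?

\item Do exactly special Lagrangian tori fill most of $X_t$ as soon as $|\log|t||$ exceeds a fixed power of $n$? This would require pointwise estimates with controlled dependence on the dimension.
\end{enumerate}

\end{document}
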